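\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Symmetric matrices and the Deligne-Simpson problem]{Symmetric matrices, real Higgs bundles and the Deligne-Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey and Shaw gave a root-theoretic condition, now known to be necessary as well, for the equation $A_1\dots A_k=1$ to have an irreducible solution in prescribed conjugacy classes of $\mathrm{GL}_n(\mathbb{C})$. We show that the same condition yields an irreducible solution in which every partial product $A_1\dots A_i$ is a symmetric matrix. Nothing more is assumed about the eigenvalues or the Jordan blocks. Up to conjugation, these solutions depend on half as many parameters as arbitrary ones. The method also gives a criterion for there to be a solution underlying a variation of Hodge structure, and quasi-unipotent classes which have irreducible solutions, none of geometric origin.
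\end{abstract}
\maketitle

\section{Introduction}
Let $C_1,\dots,C_k$ be conjugacy classes in $\GL_n(\C)$. The Deligne-Simpson problem asks when the equation
\begin{equation}\label{e:main}
A_1A_2\dots A_k=1\qquad(A_i\in C_i)
\end{equation}
has a solution which is irreducible, so that no proper nonzero subspace is preserved by all of the $A_i$. Early results are due to Simpson \cite{Sprod}, Katz \cite{Katz} and Kostov \cite{Kostov}. Crawley-Boevey \cite{CB} conjectured a criterion, and he and Shaw proved that it is sufficient \cite[Theorem 1.1]{CBS}. Necessity has been proved by Crawley-Boevey and Hubery \cite{CBH} and by Shu \cite{Shu}; see also Hennecart \cite{Hen}. The criterion therefore cannot be weakened. In this paper we strengthen the conclusion.

\begin{dfn}
A solution of (\ref{e:main}) is \emph{symmetric} if all of the matrices
\[
A_1,\quad A_1A_2,\quad\dots,\quad A_1A_2\dots A_{k-1}
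\]
are symmetric.
\end{dfn}

For $k=3$ this says that $A_1$ and $A_3$ are symmetric. In general, a solution is conjugate to a symmetric one exactly when there are invertible symmetric matrices $S_0,S_1,\dots,S_k=S_0$ with $A_i=S_{i-1}^{-1}S_i$. Thus we are looking for a closed polygon of nonsingular quadrics in which the relative position of each consecutive pair is prescribed.

We use the notation of \cite{CBS}. Choose $\xi_{ij}\in\C^*$ ($1\le j\le w_i$) such that the product of the $A_i-\xi_{ij}$ over all $j$ vanishes for $A_i\in C_i$, and put
\[
\alpha_0=n,\qquad \alpha_{ij}=\rank(A_i-\xi_{i1})\dots(A_i-\xi_{ij})\quad(1\le j<w_i).
\]
This is a dimension vector for the star-shaped quiver $Q_w$, which has a central vertex $0$ and legs $0\leftarrow[i,1]\leftarrow\dots\leftarrow[i,w_i-1]$. Let $\epsilon_v$ be the coordinate vectors. Let $(-,-)$ be the symmetric form with $(\epsilon_v,\epsilon_v)=2$, and with $(\epsilon_u,\epsilon_v)$ equal to $-1$ or $0$ according as the distinct vertices $u,v$ are adjacent or not. We write $s_v$ for the simple reflections, and roots are those of the associated Kac-Moody root system. With $\beta_{i0}=\beta_0$ and $\beta_{i,w_i}=0$, set
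\[
p(\beta)=1-\tfrac12(\beta,\beta),\qquad
\xi^{[\beta]}=\prod_{i,j}\xi_{ij}^{\beta_{i,j-1}-\beta_{ij}}.
\]
Let $\Sigma_\xi$ be the set of positive roots $\alpha$ with $\xi^{[\alpha]}=1$ such that $p(\alpha)>\sum_t p(\beta^{(t)})$ whenever $\alpha$ is a sum of two or more positive roots $\beta^{(t)}$, each with $\xi^{[\beta^{(t)}]}=1$.

\begin{thm}\label{t:main}
If $\alpha\in\Sigma_\xi$, then \textup{(\ref{e:main})} has an irreducible symmetric solution.
\end{thm}

Without the word `symmetric' this is \cite[Theorem 1.1]{CBS}, which we do not assume. By \cite[Theorem 1.1]{CBH}, an irreducible solution can only exist if $\alpha\in\Sigma_\xi$. Hence \emph{there is an irreducible symmetric solution if and only if there is an irreducible solution}.

The closest earlier result that we know concerns the compact group. Falbel and Wentworth \cite{FW} showed that if (\ref{e:main}) has a unitary solution, then it has one made up of products of Lagrangian involutions, which amounts to a symmetric unitary solution; see also Schaffhauser \cite{Sch}. For most classes with $\alpha\in\Sigma_\xi$ there is no unitary solution.

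The irreducible solutions, when there are any, depend on $2p(\alpha)$ parameters up to conjugation \cite[Theorem 1.10]{CBS}, and they form an irreducible variety \cite{Shu2}. In Section~\ref{s:var} we prove the following result. Its first part shows that symmetry is a real restriction in every non-rigid case.

\begin{thm}\label{t:var}
\textup{(i)} Each component of the variety of irreducible symmetric solutions of \textup{(\ref{e:main})} has dimension $p(\alpha)+\dim\Or_n(\C)$.

\textup{(ii)} If there is an irreducible symmetric solution with $A_i$ in the closure $\overline{C_i}$ for all $i$, then there is one with $A_i\in C_i$.
\end{thm}

The proof of Theorem~\ref{t:main} has three further ingredients. In Section~\ref{s:MC} we show that middle convolution, in the form given in \cite{CBS}, preserves symmetry. This reduces the problem to dimension vectors in the fundamental region. In Section~\ref{s:real} we use Simpson's correspondence \cite{Sharm} to identify symmetric solutions with Higgs bundles defined over $\R$, and we deduce that the eigenvalues may be assumed to lie on the unit circle. For curves without punctures, the involution involved here has been studied by Baraglia and Schaposnik \cite{BS}. In Section~\ref{s:cyc} we construct the Higgs bundles. The idea of using cyclic Higgs bundles in the range where middle convolution no longer lowers the rank is due to Simpson \cite{Skatz}, who treated semisimple classes. We have to allow Jordan blocks and all coincidences among the eigenvalues. The ingredients are assembled in Section~\ref{s:DSP}.

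Cutting the cycle gives a system of Hodge bundles, as in \cite{Sprod}. In Section~\ref{s:hodge} this leads to a second refinement.

\begin{thm}\label{t:hodge}
Suppose that the $\xi_{ij}$ lie on the unit circle, that $\xi^{[\alpha]}=1$, and that
\[
\sum_{i=1}^k\rank(A_i-\lambda_i)\ge 2n+3
\]
for $A_i\in C_i$ and all scalars $\lambda_i$. Given real points $x_1>\dots>x_k$, there is an irreducible symmetric solution whose local system on $\PP^1\setminus\{x_1,\dots,x_k\}$ underlies a polarized complex variation of Hodge structure with Hodge numbers $(1,\dots,1)$.
\end{thm}

Here the inequality cannot be replaced by the condition $\alpha\in\Sigma_\xi$. Indeed it cannot be lowered to $2n$, by Example~\ref{x:nohodge}. We have not settled the values $2n+1$ and $2n+2$. Our methods are transcendental, and say nothing about positive characteristic.

\section{Middle convolution}\label{s:MC}
We may assume that all $w_i\ge2$, since a redundant $\xi_{ij}$ only adds a vertex where $\alpha$ vanishes. Let $\Lambda^q$ be the multiplicative preprojective algebra of $Q_w$ with
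\[
q_0=1/\textstyle\prod_i\xi_{i1},\qquad q_{ij}=\xi_{ij}/\xi_{i,j+1},
\]
as in \cite[\S8]{CBS}. Every $q$ arises from some $\xi$, and $q^\beta=\prod_vq_v^{\beta_v}$ is the inverse of $\xi^{[\beta]}$. For a finite-dimensional representation $X$ of $\Lambda^q$, let $f_i:X_{[i,1]}\to X_0$ and $f_i^*:X_0\to X_{[i,1]}$ be the maps at the central vertex, and put
\[
\ell_0=1,\qquad \ell_i=(1+f_1f_1^*)\dots(1+f_if_i^*).
\]
The relation at that vertex is $\ell_k=q_0$. We need the following facts from \cite{CBS}.

\begin{itemize}
\item[(M1)] If $X$ is simple, its dimension vector is a root (Theorem 1.8). If also $X_0\neq0$, then the $f_i$ are injective and the $f_i^*$ are surjective (proof of Lemma 8.3).
\item[(M2)] If $\alpha$ comes from $C_1,\dots,C_k$, then $A_i=\xi_{i1}(1+f_if_i^*)$ turns a simple representation of dimension $\alpha$ into an irreducible solution of (\ref{e:main}), and all irreducible solutions are obtained in this way (Lemmas 8.2 and 8.3, with their proofs).
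\item[(M3)] If $q_v\ne1$, there is an equivalence $F_q$ from representations of $\Lambda^q$ to representations of $\Lambda^{q'}$, acting on dimension vectors as $s_v$, with inverse $F_{q'}$. Here $q'$ is determined by $(q')^\beta=q^{s_v(\beta)}$ (Theorem 1.7).
\end{itemize}

Call $X$ \emph{symmetric} if $X_0$ has a nondegenerate symmetric bilinear form for which all $\ell_i$ are self-adjoint. By choosing an orthonormal basis, one sees that in (M2) this corresponds to being conjugate to a symmetric solution.

\begin{lem}\label{l:MC}
If $q_v\neq1$ and $X$ is simple and symmetric, then so is $X'=F_q(X)$.
\end{lem}

\begin{proof}
Simplicity follows from (M3). If $v\ne0$, then $X'_0=X_0$, and each operator $1+f_if_i^*$ is only multiplied by a scalar. This is the first formula in the proof of \cite[Lemma 4.3]{CBS}, since the change of orientation in \cite[\S2]{CBS} preserves the factors in the defining relation. So suppose that $v=0$. If $X_0=0$, the dimension vector of $X$ is a root supported on one leg, so $\dim X'_0\le1$ and there is nothing to prove.

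Let $X_0\neq0$, with form $\langle-,-\rangle$. The operator $\ell_i-\ell_{i-1}=\ell_{i-1}f_if_i^*$ is self-adjoint, and by (M1) its kernel is $\Ker f_i^*$. Hence there is a nondegenerate symmetric form $B_i$ on $X_{[i,1]}$ with
\[
B_i(f_i^*x,y)=\langle x,\ell_{i-1}f_iy\rangle .
\]
Let $B$ be the orthogonal sum of these forms on $W=\bigoplus_iX_{[i,1]}$, and let $\iota_i$ and $\pi_i$ be the inclusions and projections for this sum. The maps
\[
\iota=\sum_i\iota_if_i^*:X_0\to W,\qquad
\pi=\frac1{q_0-1}\sum_i\ell_{i-1}f_i\pi_i:W\to X_0
\]
satisfy $\pi\iota=1$ and $B(\iota x,y)=(q_0-1)\langle x,\pi y\rangle$. Thus $W$ is the orthogonal direct sum of $\Ima\iota$ and $\Ker\pi$, and $e=1-\iota\pi$ is the orthogonal projection onto $\Ker\pi$.

By definition $X'_0=\Ker\pi$, and \cite[Lemma 4.2]{CBS} states that the operator $\ell'_i$ attached to $X'$ is the restriction to $X'_0$ of
\[
1+\frac{1-q_0}{q_0}\sum_{j\le i}e\,\iota_j\pi_j .
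\]
Each $\iota_j\pi_j$ is self-adjoint for $B$. Therefore $\ell_i'$ is self-adjoint for the restriction of $B$ to $X_0'$, which is nondegenerate.
\end{proof}

\section{The variety of symmetric solutions}\label{s:var}
The symmetric matrices in a conjugacy class $C$ form a single nonempty orbit $C^s$ for $\Or_n(\C)$, see \cite[Chapter XI]{Gant}. It has dimension $\frac12\dim C$. Indeed, for $M\in C^s$, commutator with $M$ gives maps from skew to symmetric matrices and back, and these have equal rank because they are adjoint up to sign. Moreover
\begin{equation}\label{e:ohta}
C'\subseteq\overline{C}\quad\Longrightarrow\quad (C')^s\subseteq\overline{C^s}.
\end{equation}
For nilpotent matrices this is a theorem of Ohta \cite{Ohta}. The general case follows, since the generalized eigenspaces of a symmetric matrix are mutually orthogonal.

Let $\mathcal S$ be the variety of invertible symmetric $n\times n$ matrices. Let $H\subset\mathcal S^{2k}$ be the smooth hypersurface of tuples $(P_i,R_i)_{i=1}^k$ with $\prod_i\det P_i=\prod_i\det R_i$. The diagonal $\Delta$, given by $P_i=R_i$, has codimension $kn(n+1)/2-1$ in $H$. For $M\in\mathcal S^k$ with $\prod_i\det M_i=1$, define
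\[
\Psi_M:\GL_n(\C)^k\to H,\qquad
G\mapsto(G_i^\T M_iG_i,\;G_{i+1}^\T G_{i+1})_i,
\]
with indices taken modulo $k$. If $\Psi_M(G)\in\Delta$, put $S_i=G_{i+1}^\T G_{i+1}$ and
\[
A_i=S_{i-1}^{-1}S_i=G_i^{-1}M_iG_i .
\]
Conversely, any $(S_i)\in\mathcal S^k$ arises from some $M$ and $G$, since each $S_{i-1}$ can be written as $G_i^\T G_i$.

\begin{lem}\label{l:trans}
If $\Psi_M(G)\in\Delta$ and the tuple $(A_i)$ is irreducible, then $\Psi_M$ is transverse to $\Delta$ at $G$.
\end{lem}

\begin{proof}
The derivative of $P_i-R_i$ in the direction $(G_iZ_i)_i$ is
\[
(Z_i-Z_{i+1})^\T S_i+S_i(Z_i-Z_{i+1}).
\]
A tuple $(Y_i)$ of symmetric matrices annihilates all of these derivatives under the trace form if and only if $\sum_i\tr Y_iS_i(Z_i-Z_{i+1})=0$ for all $Z$, that is, $N=Y_iS_i$ is independent of $i$. In this case $N^\T S_i=S_iN$ for all $i$, so $N$ commutes with the $A_i$ and is a scalar. Thus the derivative has rank at least $kn(n+1)/2-1$, as required.
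\end{proof}

We prove Theorem~\ref{t:var}. For (ii), let the given solution come from $M$ and $G$. By (\ref{e:ohta}) there are $M_i'\in C_i^s$ arbitrarily close to $M_i$, and they have the same determinants. By Lemma~\ref{l:trans} and the implicit function theorem, $\Psi_{M'}(G')\in\Delta$ for some $G'$ close to $G$. The resulting solution is irreducible, as this is an open condition.

For (i), fix $M_i\in C_i^s$. By Lemma~\ref{l:trans}, the part of $\Psi_M^{-1}(\Delta)$ which gives irreducible solutions has pure dimension $kn(n-1)/2+1$. It maps onto the variety of tuples $(S_i)$ which give irreducible solutions of (\ref{e:main}). The fibres are cosets of the product of the centralizers of the $M_i$ in $\Or_n(\C)$, so they have dimension $kn(n-1)/2-\frac12\sum_i\dim C_i$. The tuples $(S_i)$ therefore form a variety of pure dimension
\[
1+\tfrac12\sum_i\dim C_i=n^2+p(\alpha).
\]
It is fibred over the homogeneous space $\mathcal S$ by $S_0$, and the fibre over the identity is the variety of irreducible symmetric solutions. Subtracting $n(n+1)/2$ gives (i).

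\section{Real Higgs bundles}\label{s:real}
Fix real numbers $x_1>\dots>x_k$ and let $D=\{x_1,\dots,x_k\}$. Let $I_i$ be the interval $(x_{i+1},x_i)$ for $1\le i<k$, and let $I_0=I_k$ be the remaining arc of $\PP^1(\R)\setminus D$. Given a local system $\mathcal V$ on $\PP^1\setminus D$, write $V^+$ and $V^-$ for its sections over the upper and lower half planes, and $\tau_i:V^+\to V^-$ for continuation across $I_i$. The monodromy around $x_i$ is $A_i=\tau_{i-1}^{-1}\tau_i$. This identifies local systems with solutions of $A_1\dots A_k=1$ up to conjugation.

\begin{lem}\label{l:pairing}
The solution is conjugate to a symmetric one if and only if there is a flat perfect bilinear pairing $\mathcal V_{\bar x}\times\mathcal V_x\to\C$, defined for all $x\notin D$, with $\langle u,v\rangle=\langle v,u\rangle$.
\end{lem}

\begin{proof}
For $x$ in the upper half plane, such a pairing is an identification of $V^-$ with the dual of $V^+$. It turns each $\tau_i$ into a nondegenerate bilinear form $S_i$ on $V^+$. The rule $\langle u,v\rangle=\langle v,u\rangle$ defines the pairing in the lower half plane, and the two definitions agree along $I_i$ exactly when $S_i$ is symmetric.
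\end{proof}

We describe a \emph{filtered bundle} by its space $V$ of rational sections, a finite-dimensional vector space over $\C(x)$, together with a function $\nu_P$ on $V$ for each $P\in\PP^1$. In some basis, depending on $P$, it has the form
\begin{equation}\label{e:norm}
\nu_P\Bigl(\sum_lu_le_l\Bigr)=\min_l\,(\ord_Pu_l+a_{Pl}),
\end{equation}
where the $a_{Pl}$ are real numbers, and are integers for $P\notin D$. For almost all $P$ one can use the same basis, with $a_{Pl}=0$. The conditions $\nu_P\ge0$ define a vector bundle $E$. At $x_i$ one has the spaces $\gr_a=\{\nu_{x_i}\ge a\}/\{\nu_{x_i}>a\}$, and the \emph{degree} is $\deg E$ plus the sum of $a\dim\gr_a$ over all $i$ and all $a\in[0,1)$. If one basis serves for all $P$, the degree is $\sum_{P,l}a_{Pl}$.

Let $\eta=dx/\prod_i(x-x_i)$. A \emph{Higgs field} is $\psi=Y\eta$, where $Y$ is an endomorphism of $V$ with
\[
\nu_P(Yv)\ge\nu_P(v)\quad(P\neq\infty),\qquad \nu_\infty(Yv)\ge\nu_\infty(v)-(k-2).
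\]
Its residue at $x_i$ acts on each $\gr_a$. A Higgs bundle of degree zero is \emph{stable} if all proper nonzero $Y$-invariant subspaces have negative degree. We call it \emph{real} if $V$ has an involution $J$, semilinear for complex conjugation of the coefficients in $\C(x)$, with $JY=YJ$ and $\nu_{\bar P}(Jv)=\nu_P(v)$.

The next result is the case of the main theorem of \cite{Sharm} in which the local system has trivial filtrations. Simpson's Higgs field is $\varphi=\ii\,\psi$.

\begin{thm}[Simpson]\label{t:simpson}
Irreducible local systems on $\PP^1\setminus D$ correspond bijectively to stable Higgs bundles of degree zero whose residues have real eigenvalues. A Jordan block of the residue on $\gr_a$ at $x_i$, with $a\in[0,1)$ and eigenvalue $\lambda$, corresponds to a Jordan block of $A_i$ of the same size with eigenvalue $\exp(-2\pi\ii\,a+4\pi\lambda)$.

Away from $D$ the two objects have the same underlying smooth bundle. It carries a harmonic metric $h$, whose growth at $D$ defines the filtrations on both sides, and which either object determines up to a positive factor. The flat connection is $\nabla+\varphi+\varphi^*$, where $\nabla$ is the Chern connection of $h$.
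\end{thm}

\begin{lem}\label{l:real}
Under this correspondence, the solutions which are conjugate to symmetric ones correspond to the real Higgs bundles.
\end{lem}

\begin{proof}
We take $h$ to be linear in the first variable. The formula $\langle u,v\rangle=h(u,Jv)$ matches perfect pairings $\mathcal V_{\bar x}\times\mathcal V_x\to\C$ with antilinear isomorphisms $J:\mathcal V_x\to\mathcal V_{\bar x}$. Suppose for the moment that $J$ is antiunitary. Then $\langle v,u\rangle=\langle J^2u,v\rangle$, so the pairing is symmetric if and only if $J^2=1$. The pairing is flat if and only if $J$ takes $\nabla+\varphi+\varphi^*$ to its adjoint $\nabla-\varphi-\varphi^*$. Separating the unitary and self-adjoint parts, this says that $J$ preserves $\nabla$ and changes the sign of $\varphi+\varphi^*$. Since $J$ is antilinear and covers an antiholomorphic map, it preserves the types of forms. Thus flatness means that $J$ preserves the holomorphic structure and sends $\varphi$ to $-\varphi$, that is, fixes $\psi$. Being antiunitary, $J$ also preserves the filtrations.

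By Lemma~\ref{l:pairing}, it remains to see that $J$ can be assumed antiunitary in both directions. Given a real Higgs bundle, the transform of $h$ by $J$ is a harmonic metric for $-\varphi$, hence for $\varphi$, with the right growth. It is therefore a positive multiple of $h$, and equals $h$ because $J^2=1$. Given a flat pairing, we have an isomorphism from $\mathcal V$ to the dual of its pullback under $x\mapsto\bar x$. The metric which $h$ induces on the latter is harmonic with trivial filtrations, so it corresponds to a multiple of $h$. After rescaling $h$, the isomorphism is an isometry, and then $J$ is antiunitary.
\end{proof}

If $\gamma$ is an injective homomorphism from the group generated by the $\xi_{ij}$ to $\C^*$, let $\gamma(C_i)$ be the class obtained by applying $\gamma$ to the eigenvalues and keeping the sizes of the Jordan blocks. Note that $\Sigma_{\gamma(\xi)}=\Sigma_\xi$.

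\begin{lem}\label{l:unit}
There is such a $\gamma$, with values on the unit circle, for which the classes $C_i$ have an irreducible symmetric solution if and only if the $\gamma(C_i)$ do.
\end{lem}

\begin{proof}
For $t>0$ let $\gamma_t(\xi)=(\xi/|\xi|)\,|\xi|^t$, an automorphism of $\C^*$. Multiplying a Higgs field by $t$ preserves stability and reality. By Theorem~\ref{t:simpson} and Lemma~\ref{l:real}, the existence of an irreducible symmetric solution is therefore unaffected by $\gamma_t$. It is also unaffected by any field automorphism of $\C$.

Let $K=\Q(\xi_{ij}/|\xi_{ij}|)$, and let $r_1,\dots,r_s$ be a basis of the free abelian group generated by the $|\xi_{ij}|$. A nonzero polynomial in $r_1^t,\dots,r_s^t$ is a nonzero analytic function of $t$, so has only countably many zeros. Since $K$ is countable, we can choose $t$ so that $r_1^t,\dots,r_s^t$ are algebraically independent over $K$. There is then an automorphism $\sigma$ of $\C$ over $K$ which sends them to algebraically independent points of the unit circle. Take $\gamma=\sigma\gamma_t$.
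\end{proof}

\section{Cyclic Higgs bundles}\label{s:cyc}
Put $m_{ij}=\alpha_{i,j-1}-\alpha_{ij}$. For a fixed eigenvalue $\xi$ of $C_i$, the successive $m_{ij}$ with $\xi_{ij}=\xi$ count the Jordan blocks for $\xi$ of size at least $1,2,\dots$. We have
\begin{equation}\label{e:pairings}
(\alpha,\epsilon_{[i,j]})=m_{i,j+1}-m_{ij},\qquad
(\alpha,\epsilon_0)=\sum_im_{i1}-(k-2)n .
\end{equation}
In this section we prove the following.

\begin{thm}\label{t:cyc}
Suppose that $\alpha\in\Sigma_\xi$, that $(\alpha,\epsilon_v)\le0$ for all $v$, and that the $\xi_{ij}$ lie on the unit circle. Then there is a real stable Higgs bundle of degree zero whose local system has $A_i\in\overline{C_i}$.
\end{thm}

We discard any $\xi_{ij}$ with $m_{ij}=0$. By (\ref{e:pairings}) we have $m_{i1}\ge\dots\ge m_{i,w_i}>0$. Put
\[
m_i=m_{i1},\qquad z=(k-2)n-\sum_im_i\ge0,\qquad g=\gcd(m_1,\dots,m_k),
\]
and write $\xi_{ij}=\exp(-2\pi\ii\,\theta_{ij})$ with $\theta_{ij}\in[0,1)$.

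A \emph{configuration} is a choice, for each $(i,j)$, of a set $T_{ij}$ of $m_{ij}$ integers which are distinct modulo $m_i$. For fixed $i$, list the numbers $\theta_{ij}+t+m_ir$, with $1\le j\le w_i$, $t\in T_{ij}$ and $r\in\Z$, in a nondecreasing sequence $(a_{il})_{l\in\Z}$, keeping repetitions. Then $a_{i,l+n}=a_{il}+m_i$. Shifting the index changes the sum of $n$ consecutive terms by $m_i$, so we can normalize the index by
\begin{equation}\label{e:sum}
\sum_{l=1}^na_{il}=\sum_j\sum_{t\in T_{ij}}(\theta_{ij}+t).
\end{equation}
Choose also distinct real points $P_1,\dots,P_z\notin D$ and integers $c_1,\dots,c_z$, and let
\[
f=\prod_{i=1}^k(x-x_i)^{m_i}\prod_{r=1}^z(x-P_r),\qquad V=\C(x)[y]/(y^n-f).
\]
Define the $\nu_P$ by (\ref{e:norm}), using the basis $y,\dots,y^n$ and the values
\[
\nu_{x_i}(y^l)=a_{il},\qquad
\nu_{P_r}(y^l)=\Bigl\lfloor\frac{l+c_r}n\Bigr\rfloor,\qquad
\nu_\infty(y^l)=-(k-2)l,
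\]
and $\nu_P(y^l)=0$ elsewhere. Since $\deg f=(k-2)n$, these formulas remain true for all $l\in\Z$. Taking $Y$ to be multiplication by $y$, we obtain a real Higgs bundle. Its degree is
\begin{equation}\label{e:deg}
\sum_{i,j}\sum_{t\in T_{ij}}(\theta_{ij}+t)+\sum_r(c_r+1)-(k-2)\frac{n(n+1)}2,
\end{equation}
which is an integer because $\xi^{[\alpha]}=1$.

The residues are nilpotent, and their Jordan blocks at $x_i$ correspond to the maximal runs of equal terms in $(a_{il})$, with $l$ taken modulo $n$. Thus, for an eigenvalue $\xi$ of $C_i$, there is one block (possibly empty) for each $t\in\Z/m_i$, and its size is the number of $j$ with $\xi_{ij}=\xi$ and $t\in T_{ij}$ modulo $m_i$. Any $r$ of these sizes add up to at most $\sum_{j:\xi_{ij}=\xi}\min(r,m_{ij})$, which is the sum of the $r$ largest block sizes for $\xi$ in $C_i$. By the usual description of closures of conjugacy classes, these blocks define a class in $\overline{C_i}$. So it suffices to find a stable example of degree zero.

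\begin{lem}\label{l:stable}
Suppose that the degree is zero and the Higgs bundle is not stable. Then $z=0$, and there is $0<s<n$ such that, for all $i$, the number $sm_i/n$ is an integer and $a_{i,l+s}=a_{il}+sm_i/n$ for all $l$. In particular $g>1$.
\end{lem}

\begin{proof}
Multiplying $y$ by a primitive $n$th root of unity defines an automorphism $\rho$ of the filtered bundle which rescales $Y$. It permutes the $Y$-invariant subspaces and preserves their degrees. A subspace invariant under both $\rho$ and $Y$ is spanned by powers of $y$, so is $0$ or $V$. Applying this first to the maximal destabilizing subbundle, and then to the sum of all stable subbundles of degree zero, we see that the Higgs bundle is a direct sum of stable ones. It therefore has a non-scalar endomorphism, which we may take to be an eigenvector for conjugation by $\rho$.

Commuting with $Y$, this endomorphism is multiplication by $uy^s$ for some $u\in\C(x)^*$ and $0\le s<n$. We have
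\[
\ord_Pu+\nu_P(y^{l+s})-\nu_P(y^l)\ge0
\]
for all $P$ and $l$. The sum of the left hand side over $1\le l\le n$ is $n\ord_Pu+s\ord_Pf$, and the sum of this over $P$ is zero. Hence equality always holds, and $\ord_Pu=-(s/n)\ord_Pf$. Now $s\neq0$, since otherwise $u$ is constant. So $f$ has no simple zero, and the lemma follows.
\end{proof}

If $z>0$, we choose $c_1$ to make (\ref{e:deg}) vanish, and Theorem~\ref{t:cyc} follows. From now on $z=0$. Call $(i,j)$ \emph{short} if $m_{ij}<m_i$.

\begin{lem}\label{l:short}
If there is a short pair, then some configuration gives a stable Higgs bundle of degree zero.
\end{lem}

\begin{proof}
For a short pair, the image of $T_{ij}$ in $\Z/m_i$ is a proper nonempty subset, so is a union of maximal cyclic intervals. We may \emph{raise} the last element of any of these intervals by one, or \emph{lower} the first element by one. This changes the degree by $\pm1$, so there is a configuration of degree zero. We may also change an element of any $T_{ij}$ by $m_i$. Hence the degree can be changed by any multiple of $g$ without altering the images of the $T_{ij}$.

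Suppose that no configuration of degree zero is stable, and fix one. For each $i$ and each eigenvalue $\xi$ of $C_i$, put
\[
\Phi_{i,\xi}=\sum_{j:\,\xi_{ij}=\xi}\ \sum_{t\in T_{ij}}\zeta_i^{\,t},
\qquad \zeta_i=\exp(2\pi\ii/m_i).
\]
By Lemma~\ref{l:stable} we have $\Phi_{i,\xi}=\zeta_i^{\,sm_i/n}\Phi_{i,\xi}$, so $\Phi_{i,\xi}=0$. The same holds for every configuration of degree zero. Now raising $t$ adds $\zeta_i^t(\zeta_i-1)$ to the relevant sum, and lowering $t'$ subtracts $\zeta_i^{t'-1}(\zeta_i-1)$. Since a raising followed by a lowering preserves the degree, all short pairs have the same $i$ and the same eigenvalue. Put $m=m_i$ for this $i$, and regard the sets attached to the short pairs as subsets $T_1,\dots,T_r$ of $\Z/m$. For the same reason, after raising $t$ the only element which can be lowered is $t+1$. That is:
\begin{itemize}
\item[($*$)] after raising an element $t$ of any of the sets, each of $T_1,\dots,T_r$ is a single interval beginning at $t+1$.
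\end{itemize}

Suppose that $r=1$. By Lemma~\ref{l:stable}, $T_1$ is invariant under a nonzero translation, so has at least two maximal intervals. By ($*$) it has exactly two, one of which is a single element followed by a gap of length one. The translation exchanges them, so $m=4$ and $|T_1|=2$. Then $n\equiv2\pmod4$. The other $m_{i'}$ divide $n$, and are even since $g>1$, so they too are $2$ modulo $4$. The equation $z=0$ now gives $2(k-2)\equiv2(k-1)\pmod 4$, a contradiction.

Thus $r\ge2$. By ($*$) all of the sets are intervals, and each begins immediately after the end of every other. So any two are complementary, and $r=2$. Raising the last element of $T_1$ must leave an interval, so the sizes are $m-1$ and $1$. Raise the singleton $t$ a total of $g$ times, and restore the degree without altering the images of the sets. This adds $\zeta_i^t(\zeta_i^g-1)$ to $\Phi_{i,\xi}$, so $m=g$.

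It follows that $\alpha=g\delta+\epsilon_v$, where $v$ is the last vertex of the $i$th leg, and $\delta$ is given by $\delta_0=n/g$ and $\delta_{i'j}=(n-jm_{i'})/g$. By (\ref{e:pairings}), $\delta$ has zero pairing with the vertices of its support, so it is a root with $p(\delta)=1$. Also $(\delta,\epsilon_v)=-1$, so $p(\alpha)=g$. The two short pairs have the same eigenvalue, so $\xi^{[\epsilon_v]}=1$.

In the configuration which we fixed, $T_1$ and $T_2$ are complementary. Hence $a_{i',l+n/g}=a_{i'l}+m_{i'}/g$ for all $i'$ and $l$, and the numbers $d_l=\sum_{i'}a_{i'l}-(k-2)l$ have period $n/g$. Their sum over $1\le l\le n$ is the degree, so their sum over one period is zero. Exponentiating gives $\xi^{[\delta]}=1$. The decomposition $\alpha=\delta+\dots+\delta+\epsilon_v$ now contradicts $\alpha\in\Sigma_\xi$.
\end{proof}

It remains to prove Theorem~\ref{t:cyc} when $z=0$ and no pair is short. Then $n=w_im_i$ for all $i$, and $\alpha=g\delta$, where all positive multiples of $\delta$ are roots with $p=1$. Since $\alpha\in\Sigma_\xi$, the root of unity $\xi^{[\delta]}$ has order exactly $g$.

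Let $\pi:Z\to\PP^1$ be the smooth projective curve
\[
y^{n/g}=\prod_i(x-x_i)^{m_i/g}.
\]
It is connected, since the exponents on the right are coprime. It is ramified only over $D$, with index $w_i$ over $x_i$, and $y$ is a local coordinate at the points over $x_i$. The form $y\eta$ is holomorphic and nowhere zero, so $Z$ has genus one. Moreover $Z$ is defined over $\R$ and has a real point $P_0$.

Let $W$ be a vector bundle on $Z$, let $V$ be its space of rational sections, and let $Y$ be multiplication by $y$. For $P\in\PP^1$, let $o_P(v)$ be the least order of $v$ at a point over $P$. Put $\nu_P=o_P$ for $P\notin D$, and $\nu_{x_i}(v)=b_{i,o_{x_i}(v)}$. Here $b_{i0},\dots,b_{i,w_i-1}$ are the $\theta_{ij}$ in increasing order, and $b_{i,l+w_i}=b_{il}+1$. This is a Higgs bundle with underlying bundle $\pi_*W$. Its degree is $\deg W+c\rank W$, where
\[
c=\deg\pi_*\mathcal O_Z+\sum_{i,j}(m_i/g)\theta_{ij},
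\qquad\text{so that}\quad\exp(-2\pi\ii\,c)=\xi^{[\delta]}.
\]
Thus $d=-gc$ is an integer prime to $g$.

By Atiyah's classification \cite{At} there is a unique stable bundle $W$ of rank $g$ with determinant $\mathcal O_Z(dP_0)$. The associated Higgs bundle has degree zero. It is stable, because the $Y$-invariant subspaces of $V$ come from subbundles of $W$, to which the same degree formula applies. The spaces $\{o_{x_i}\ge l\}/\{o_{x_i}>l\}$ have dimension $m_i$, and $y$ maps each isomorphically onto the next. So the residue has $m_i$ Jordan blocks for each run of equal terms among $b_{i0},\dots,b_{i,w_i-1}$, of size the length of the run. Hence $A_i\in C_i$.

Finally, by uniqueness $W$ is isomorphic to its complex conjugate. As $W$ is simple, we obtain an antilinear lift $J$ of the conjugation on $Z$ with $J^2=\pm1$. If $J^2=-1$, then the fibre of $W$ at $P_0$ and the cohomology groups of $W$ are quaternionic vector spaces, so $g$ and $d=\chi(W)$ are both even. This is impossible. Thus the Higgs bundle is real, and Theorem~\ref{t:cyc} is proved.

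\section{Hodge structures}\label{s:hodge}
A \emph{system of Hodge bundles} is a Higgs bundle which is a direct sum of filtered bundles $V^1,\dots,V^r$ with $YV^l\subseteq V^{l+1}$ and $YV^r=0$. Under Theorem~\ref{t:simpson} these correspond to the local systems which underlie polarized complex variations of Hodge structure, the ranks of the $V^l$ being the Hodge numbers \cite[\S7]{Sharm}.

We prove Theorem~\ref{t:hodge}. Order the $\xi_{ij}$ so that the $m_{ij}$ are nonincreasing in $j$, and use the notation of Section~\ref{s:cyc}. The hypothesis says that $z\ge3$. Take $T_{ij}=\{0,\dots,m_{ij}-1\}$, so that the runs in $(a_{il})$ give exactly the Jordan blocks of $C_i$. The sequence $a_{il}-lm_i/n$ has period $n$. Let $\bar a_{il}$ be its difference from its mean.

In place of (\ref{e:sum}), we shift the index so that the periodic function $j\mapsto\sum_{l=1}^j\bar a_{il}$ takes its minimum at $j=0$. These sums are then all nonnegative. In particular $\bar a_{i1}\ge0\ge\bar a_{i0}$, so $a_{i1}>a_{i0}$, and no run is broken by restricting to $1\le l\le n$.

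Let $V$ have basis $e_1,\dots,e_n$, with $Ye_l=e_{l+1}$ and $Ye_n=0$. Put
\[
\nu_{x_i}(e_l)=a_{il},\qquad \nu_\infty(e_l)=c-(k-2)l+b_l,
\]
and $\nu_P(e_l)=0$ elsewhere, where $b_l=0$ for $l\le s$ and $b_l=1$ for $l>s$. This is a real system of Hodge bundles, and its residues give the classes $C_i$. Since $\xi^{[\alpha]}=1$, we can choose $c\in\Z$ and $1\le s\le n$ to make the degree zero. For $0<j<n$, the span of $e_1,\dots,e_j$ then has degree
\[
\sum_i\sum_{l=1}^j\bar a_{il}+\frac{z\,j(n-j)}{2n}+\sum_{l=1}^j\Bigl(b_l-\frac{n-s}n\Bigr)
\ \ge\ \frac{(z-2)\,j(n-j)}{2n}\ >\ 0 .
\]
The proper nonzero $Y$-invariant subspaces are the spans of $e_{j+1},\dots,e_n$, so they have negative degree. Thus the Higgs bundle is stable, and Theorem~\ref{t:hodge} follows from Lemma~\ref{l:real}.

\begin{exa}\label{x:nohodge}
Let $n=k=3$, and let each $C_i$ consist of the matrices with a Jordan block of size two for the eigenvalue $-1$, and with $1$ as the third eigenvalue. Then $\alpha$ is the minimal positive imaginary root of type $\tilde E_6$, and $\xi^{[\alpha]}=1$. All smaller positive roots are real, so $\alpha\in\Sigma_\xi$ and there are irreducible solutions. We claim that none of them underlies a polarized complex variation of Hodge structure. In particular, none is of geometric origin.

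Otherwise there is a stable system of Hodge bundles of degree zero such that, at each $x_i$, the space $\gr_0$ has dimension one, $\gr_{1/2}$ has dimension two, and the residue is nonzero on $\gr_{1/2}$. In particular $Y\ne0$. All degrees lie in $\frac12\Z$. If $Y$ maps a line $L$ onto a line $M$, and $0\ne v\in L$, then
\[
\deg M-\deg L\ \ge\ -1+\sum_i\bigl(\nu_{x_i}(Yv)-\nu_{x_i}(v)\bigr).
\]

Suppose that the Hodge numbers are $(1,1,1)$. By stability both components of $Y$ are nonzero, and at each $x_i$ one of them increases $\nu_{x_i}$ by at least $\frac12$. So $\deg V^3-\deg V^1\ge-\frac12$. But stability gives $\deg V^1\ge\frac12$ and $\deg V^3\le-\frac12$.

Suppose that they are $(1,2)$, and put $L=V^1$ and $M=YL$. As the residues are nonzero, $\nu_{x_i}$ takes values in $\frac12+\Z$ on both $L$ and $M$, so their degrees lie in $\frac12+\Z$. The inequalities $\deg L>0>\deg M\ge\deg L-1$ force $\deg L=\frac12$ and $\deg M=-\frac12$. Then $L\oplus M$ is invariant and has degree zero, contrary to stability. The case $(2,1)$ follows by passing to the dual local system.
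\end{exa}

\section{Deligne-Simpson problem}\label{s:DSP}
By (M2), Theorem~\ref{t:main} is a consequence of the following statement, in which $\xi$ and $\alpha$ are not assumed to come from conjugacy classes.

\begin{thm}
For any $\xi$ and any $\alpha\in\Sigma_\xi$, the algebra $\Lambda^q$ has a symmetric simple representation of dimension $\alpha$.
\end{thm}

\begin{proof}
We use induction on $\sum_v\alpha_v$. If $\alpha=\epsilon_v$, then $q_v=1$, and we take the one-dimensional representation at $v$. Assume that $\alpha$ is not a coordinate vector.

Suppose that $(\alpha,\epsilon_v)>0$ for some $v$. Then $q_v\neq1$, for otherwise the decomposition of $\alpha$ into $s_v(\alpha)$ and copies of $\epsilon_v$ would contradict $\alpha\in\Sigma_\xi$. The reflection $s_v$ preserves $p$ and permutes the positive roots other than $\epsilon_v$. It therefore gives a bijection from the positive roots with $q^\beta=1$ to those with $(q')^\beta=1$, where $q'$ is as in (M3). So $s_v(\alpha)$ satisfies the hypothesis for $q'$, and by induction $\Lambda^{q'}$ has a symmetric simple representation of this dimension. Now apply $F_{q'}$ and Lemma~\ref{l:MC}.

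Thus we may suppose that $(\alpha,\epsilon_v)\le0$ for all $v$. By (\ref{e:pairings}) the $m_{ij}$ are nonincreasing in $j$, and $m_{i,w_i}=\alpha_{i,w_i-1}\ge0$. Hence $n=\alpha_0>0$, and $\alpha$ is the dimension vector of conjugacy classes $C_i$ in $\GL_n(\C)$. By (M2) we need an irreducible symmetric solution in these classes. By Lemma~\ref{l:unit} we may assume that the $\xi_{ij}$ lie on the unit circle. Theorem~\ref{t:cyc} and Lemma~\ref{l:real} give an irreducible symmetric solution with $A_i\in\overline{C_i}$, and Theorem~\ref{t:var}(ii) gives one with $A_i\in C_i$.
\end{proof}

\end{document}
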